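\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\La}{\Lambda}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\bG}{\overline{\Gamma}}

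\title[Mutation and derived equivalence in dimension four]{Mutation and derived equivalence of noncommutative crepant resolutions in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local-to-global principle for the noncommutative Bondal--Orlov conjecture in dimension four: two noncommutative crepant resolutions of a Gorenstein fourfold are derived equivalent if their completions at each closed point are connected by mutations at indecomposable summands. The sequences of mutations at different points need not be compatible, and the singularities need not be isolated. The proof rests on a description of mutation at an indecomposable summand with non-artinian contraction algebra. We show that this algebra is always Cohen--Macaulay, that the mutation has order one or two, and that the associated twist is an autoequivalence.
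\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic theme of higher Auslander--Reiten theory is the relationship between a $d$-cluster tilting subcategory and its ambient category. One direction is now well understood. Kvamme \cite{Kva25} proved that a weakly idempotent complete $d$-exact category is $d$-cluster tilting in a unique weakly idempotent complete exact category, and He and He \cite{HH26} showed that the triangulated analogues fail.

In the other direction, one exact category can contain many $d$-cluster tilting objects, and one asks what they have in common. Iyama \cite{Iya07} conjectured that, for categories of Cohen--Macaulay modules, their endomorphism rings are derived equivalent. He proved this for $d=2$. Over an isolated Gorenstein singularity of dimension $d+1$ these rings are noncommutative crepant resolutions (NCCRs). The corresponding statement for arbitrary Gorenstein normal domains is part of Van den Bergh's noncommutative Bondal--Orlov conjecture \cite{VdB04,VdB22}: all NCCRs of the same ring should be derived equivalent.

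This holds in dimension at most three, because $\Hom_R(M,N)$ is then a tilting module whenever $M$ and $N$ give NCCRs \cite{IR08,IW13,IW14}. In higher dimension there are criteria for this module to be tilting \cite{IW13}, and results for special families, see for example \cite{HaHi23,Eno26}. Furthermore, the mutations of Iyama and Wemyss \cite{IW14} give derived equivalences in any dimension.

In this paper we consider dimension four, which corresponds to $d=3$. Let $R$ be an excellent Gorenstein normal domain whose maximal ideals all have height four. Over a completion of $R$, we call two modules \emph{mutation equivalent} if they are connected by Iyama--Wemyss mutations, each of which either changes one indecomposable summand or has artinian contraction algebra, see Definition~\ref{def:elem}.

\begin{thm}[Theorem~\ref{thm:global}]\label{A}
Let $M$ and $N$ give NCCRs of $R$. If $\widehat M_\m$ and $\widehat N_\m$ are mutation equivalent for every maximal ideal $\m$, then $\End_R(M)$ and $\End_R(N)$ are derived equivalent.

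More generally, it suffices that for every $\m$ the modules $\widehat M_\m$ and $\widehat N_\m$ are mutation equivalent to modules $M'$ and $N'$, respectively, with
\[
\depth \Hom_{\widehat R_\m}(M',N')\geq 3 .
\]
\end{thm}

The more general hypothesis holds automatically at all but finitely many maximal ideals. Note that the mutations are only required to exist after completion. They may involve summands which do not exist over $R$, and they are chosen independently at each point.

The difficulty in Theorem~\ref{A} comes from non-isolated singularities. A sequence of mutations at $\m$ produces a tilting complex over the completion. However, this complex can differ from $\Hom_R(M,N)$ along a curve through $\m$, and then it does not match the tilting module we already have at the nearby points. To correct it, we need to understand the mutations which are not concentrated at the closed point.

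In dimension three, mutation at an indecomposable summand is trivial when its contraction algebra is not artinian, and is a non-trivial involution otherwise \cite[Theorem 1.25]{IW14}. We prove the following counterpart in dimension four. Here $[L]$ denotes the ideal of morphisms factoring through $\add L$.

\begin{thm}[Theorem~\ref{thm:mut}]\label{B}
Assume $R$ is complete local. Let $M=L\oplus M_0$ be a basic module giving an NCCR $\La$, with $L\neq0$ and $M_0$ indecomposable. Assume the contraction algebra $\bL=\La/[L]$ is not artinian. Then $\bL$ is Cohen--Macaulay of dimension one or two, and the following hold.
\begin{enumerate}
\item If $\dim\bL=2$, then $\mu_L^+M=\mu_L^-M=M$.
\item If $\dim\bL=1$, then $\mu_L^+M=\mu_L^-M\neq M$.
\item The functor $\RHom_\La([L],-)$ is an autoequivalence of $D^b(\La)$.
\end{enumerate}
\end{thm}

Twists as in (3) were constructed in arbitrary dimension by Donovan and Wemyss \cite{DW19}, see also \cite{God24}, under Cohen--Macaulay and relative sphericity assumptions. By Theorem~\ref{B} no such assumption is needed in our situation. A global version is given in Corollary~\ref{cor:twist}.

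Both theorems are proved by comparing Euler characteristics at different primes. If $\bL$ is not artinian, then its simple module has zero Euler pairing with itself. On the other hand, we show that the largest finite length submodule of $\bL$ has no self-extensions. In dimension four this forces a positive Euler pairing unless the submodule is zero, and Theorem~\ref{B} follows.

In case (2), a tilting complex representing $M$ has a left and a right mutation, and they represent the same module. At each simple module lying over a height three prime, at least one of the two behaves as we need. The key step towards Theorem~\ref{A} is that a single choice works for all of them at once, see Proposition~\ref{prop:sign}.

We do not prove the full conjecture in dimension four. In particular, we obtain no new derived equivalences over a complete local isolated singularity. What remains in our approach is the following local problem, whose answer for a given pair depends only on the two mutation classes by Theorem~\ref{thm:inv}.

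\begin{question}
Let $M$ and $N$ give NCCRs of a complete local Gorenstein fourfold. Is there a tilting complex over $\End_R(M)$ which agrees with $\Hom_R(M,N)$ on the punctured spectrum?
\end{question}

The paper is organized as follows. Section~\ref{s:prel} collects the facts we use on NCCRs, tilting complexes and mutation. Section~\ref{s:euler} contains a vanishing result and the comparison of Euler characteristics. We prove Theorem~\ref{B} in Section~\ref{s:mut}. In Section~\ref{s:lift} we introduce lifts and show that their existence is invariant under mutation. In Section~\ref{s:glue} we glue local lifts and prove Theorem~\ref{A}.

\subsection*{Conventions}
The ring $R$ is as above, with one exception: Subsection~\ref{ss:nccr} also applies to its localizations. Modules are finitely generated right modules unless stated otherwise, and $D^b(\La)$ is the bounded derived category of such $\La$-modules. We write $(-)^*=\Hom_R(-,R)$, and $\ell$ for length over the commutative base ring. Depth, dimension and local cohomology are also taken over the base ring. Equalities between modules giving NCCRs are understood up to additive closure.

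\section{Preliminaries}\label{s:prel}

\subsection{Noncommutative crepant resolutions}\label{ss:nccr}
A non-zero reflexive $R$-module $M$ \emph{gives an NCCR} if $\La=\La_M:=\End_R(M)$ is a maximal Cohen--Macaulay $R$-module and $\La_\p$ has global dimension $\dim R_\p$ for every prime $\p$. This property is preserved by localization and completion. It is also preserved by duality, since $\La_{M^*}\cong\La_M^{\mathrm{op}}$. Every object of $D^b(\La)$ is perfect.

We use the following facts, see \cite[Sections 2 and 3]{IR08} and \cite[Section 2]{IW14}.
\begin{enumerate}
\item[(F1)] The functor $\Hom_R(M,-)$ is an equivalence from reflexive $R$-modules to $\La$-modules which are reflexive over $R$.
\item[(F2)] If $R$ is local and $X\neq0$ is a $\La$-module, then $\pd_\La X+\depth X=\dim R$.
\item[(F3)] For $X,Y\in D^b(\La)$ we have
\[
\RHom_\La(X,Y)\cong\RHom_R(\RHom_\La(Y,X),R).
\]
In particular, if $R$ is local of dimension $n$ and $U$ has finite length, then $\Ext^i_\La(U,Y)$ is Matlis dual to $\Ext^{n-i}_\La(Y,U)$.
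\end{enumerate}

\subsection{Tilting complexes}
An object $T\in D^b(\La)$ is \emph{silting} if it generates $D^b(\La)$ as a thick subcategory and $\Hom(T,T[i])=0$ for $i>0$. It is \emph{tilting} if this vanishing also holds for $i<0$. A tilting complex gives a triangle equivalence from the perfect complexes over $\End(T)$ to $D^b(\La)$, sending $\End(T)$ to $T$ \cite{Ric89,Kel94}.

Let $T=T'\oplus T_0$ be silting. If $Z$ is the cone of a left $(\add T')$-approximation of $T_0$, or the cocone of a right one, then $T'\oplus Z$ is silting \cite[Theorem 2.31]{AI12}.

The next lemma is a version of standard arguments. The last part of its proof is the usual indecomposability argument for Calabi--Yau categories, which goes back to Bridgeland, King and Reid \cite{BKR01}.

\begin{lemma}\label{lem:rec}
Let $M$ and $N$ give NCCRs, and let $T\in D^b(\La_M)$ satisfy $\Hom(T,T[i])=0$ for $i>0$. Let $\rho\colon H^0(T)\to\Hom_R(M,N)$ be a morphism. Assume that at all primes of height at most one, $\rho$ is an isomorphism and $H^i(T)$ vanishes for $i\neq0$. Then $T$ is tilting, and there is an isomorphism $\End(T)\cong\La_N$ of $R$-algebras for which $\rho$ is $\La_N$-linear.
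\end{lemma}

\begin{proof}
Put $\La=\La_M$ and $E=\RHom_\La(T,T)$. The cohomology of $E$ lies in degrees $\leq0$, and $E\cong\RHom_R(E,R)$ by (F3). Hence it lies in degree $0$, and $\End(T)$ is a reflexive $R$-module. The map $\rho$ identifies $\Hom_R(M,N)$ with $H^0(T)^{**}$. By (F1) we get an algebra morphism $\End(T)\to\La_N$ for which $\rho$ is linear. It is an isomorphism in height at most one, and hence an isomorphism, since both sides are reflexive.

It remains to show that $T$ generates. Since $\La_N$ has finite global dimension, $\RHom_\La(T,\La)$ is a perfect dg $E$-module. The evaluation map therefore fits in a triangle
\[
Z\to\La\to Y\to Z[1],
\]
where $Z$ lies in the thick subcategory generated by $T$ and $\RHom_\La(T,Y)=0$. By (F3) also $\RHom_\La(Y,T)=0$. So the triangle splits, and $Y$ is a summand of $\La$. At the generic point $\La$ is a matrix algebra and $T$ is non-zero, so $Y$ vanishes there. Since $\La$ is torsion-free, we get $Y=0$.
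\end{proof}

\subsection{Mutation}
Let $M$ give an NCCR and let $0\neq L\in\add M$. Following \cite[Definition 1.21]{IW14}, let $K$ be the kernel of a right $(\add L)$-approximation of $M$, and put
\[
\mu_L^+M=L\oplus K,\qquad \mu_L^-M=(\mu^+_{L^*}M^*)^*.
\]
Both modules give NCCRs, and the operations $\mu_L^+$ and $\mu_L^-$ are mutually inverse \cite[Theorems 1.22 and 1.23]{IW14}. We call $\La_M/[L]$ the \emph{contraction algebra}. It has dimension at most two, since $L$ is free and non-zero at primes of height at most one.

\begin{definition}\label{def:elem}
Assume $R$ is complete local. The mutations $\mu_L^\pm M$ are \emph{elementary} if $\La_M/[L]$ is artinian or has exactly one simple module up to isomorphism. \emph{Mutation equivalence} is the equivalence relation generated by elementary mutations.
\end{definition}

The contraction algebra has exactly one simple module if and only if, up to additive closure, $M=L\oplus M_0$ is basic with $M_0$ indecomposable.

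\section{Local cohomology and Euler characteristics}\label{s:euler}

Fix a module $M$ giving an NCCR $\La$. Part (1) of the following proposition is the argument familiar from dimension three \cite{IR08,IW13}. Part (2) uses that $\La_N$ has depth four.

\begin{proposition}\label{prop:van}
Let $N$ give an NCCR, and put $X=\Hom_R(M,N)$.
\begin{enumerate}
\item We have $\Ext^1_\La(X,X)=0$. Furthermore $\pd X_\p\leq\max(0,\dim R_\p-2)$ for all primes $\p$.
\item If $(R,\m)$ is local, then $\Ext^1_\La(X,H^2_\m(X))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bound on the projective dimension follows from (F2), since $X$ is reflexive. Put $E=\RHom_\La(X,X)$. By (F1) the module $H^0(E)\cong\La_N$ is maximal Cohen--Macaulay. Since $X$ is perfect, over any local base ring we have
\begin{equation}\label{eq:lc}
\mathrm R\Gamma_\m E\cong\RHom_\La(X,\mathrm R\Gamma_\m X).
\end{equation}

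Suppose $H^1(E)\neq0$, and localize at a minimal prime of its support. This prime has height at least three, and $H^1(E)$ now has finite length. Since $X$ has depth at least two, \eqref{eq:lc} gives $H^1_\m(E)=0$. The spectral sequence $H^p_\m(H^q(E))\Rightarrow H^{p+q}_\m(E)$ gives an exact sequence
\[
0=H^1_\m(E)\to H^1(E)\to H^2_\m(H^0(E))=0.
\]
This is a contradiction, which proves (1).

Now let $R$ be local of dimension four. By (1), the only cohomology modules of $E$ are $H^0(E)$, which has depth four, and $H^2(E)$, which has finite length. The same spectral sequence shows that $H^3_\m(E)=0$. On the other hand, \eqref{eq:lc} gives a spectral sequence
\[
\Ext^p_\La(X,H^q_\m(X))\Rightarrow H^{p+q}_\m(E)
\]
whose terms vanish for $q<2$. Hence $\Ext^1_\La(X,H^2_\m(X))$ embeds in $H^3_\m(E)=0$.
\end{proof}

\begin{corollary}\label{cor:depth}
If $R$ is local, $N$ gives an NCCR, and $\depth\Hom_R(M,N)\geq3$, then $\Hom_R(M,N)$ is a tilting $\La$-module of projective dimension at most one.
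\end{corollary}

\begin{proof}
Combine (F2), Proposition~\ref{prop:van}(1) and Lemma~\ref{lem:rec}.
\end{proof}

For the rest of this section assume $(R,\m)$ is complete local. If $Y\in D^b(\La)$ and $U$ is a $\La$-module of finite length, put
\[
\chi(Y,U)=\sum_i(-1)^i\,\ell\bigl(\Hom(Y,U[i])\bigr).
\]
The analogous number over $R_\p$ is denoted $\chi_\p$.

\begin{lemma}\label{lem:euler}
Let $\bL$ be a quotient ring of $\La$ with a unique simple module $S$. Let $\p$ be a prime of height three, and let $V\neq0$ be a $\bL_\p$-module of finite length. Then there is a rational number $c>0$ such that
\[
\chi(Y,S)=c\,\chi_\p(Y_\p,V)\qquad\text{for all }Y\in D^b(\La).
\]
\end{lemma}

\begin{proof}
Choose a finitely generated $\bL$-submodule $W\subseteq V$ with $W_\p=V$. Its support is $\{\p,\m\}$. Choose $t\in\m\setminus\p$. Then $t$ acts injectively on $W$, and $W/tW$ has a composition series consisting of $b>0$ copies of $S$.

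Put $e=\ell(R/(\p+tR))$. For any finitely generated $R$-module $H$ supported in $\{\p,\m\}$ we have
\[
\ell(H/tH)-\ell(\{h\in H\mid th=0\})=e\cdot\ell_{R_\p}(H_\p).
\]
Indeed, both sides are additive on short exact sequences, and they agree on $R/\p$ and $R/\m$. The complex $\RHom_\La(Y,W/tW)$ is the cone of multiplication by $t$ on $\RHom_\La(Y,W)$. Applying the formula to the cohomology of the latter gives $b\,\chi(Y,S)=e\,\chi_\p(Y_\p,V)$.
\end{proof}

\begin{corollary}\label{cor:euler}
Let $\bL$ and $S$ be as in Lemma~\ref{lem:euler}.
\begin{enumerate}
\item If $\bL$ is not artinian, then $\chi(U,U)=0$ for every $\bL$-module $U$ of finite length.
\item If $\dim\bL=1$, then $\chi(\bL,S)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases the support of $\bL$ contains a prime $\p$ of height three. For (1), take $Y=U$ and let $V$ be any simple $\bL_\p$-module. Since $U_\p=0$ we get $\chi(U,S)=0$, and hence $\chi(U,U)=0$. For (2), take $Y=\bL$ and $V=\bL_\p$. By (F3) the modules $\Ext^i_{\La_\p}(V,V)$ and $\Ext^{3-i}_{\La_\p}(V,V)$ have the same length, so $\chi_\p(V,V)=0$.
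\end{proof}

\section{Mutation at an indecomposable summand}\label{s:mut}

Assume $(R,\m)$ is complete local. Let $M=L\oplus M_0$ be a basic module giving an NCCR $\La$, with $L\neq0$ and $M_0$ indecomposable. Write $P_B=\Hom_R(M,B)$ for $B\in\add M$, and put $P_0=P_{M_0}$. Let $\bL=\La/[L]$, and let $S$ be its simple module.

Choose a right $(\add L)$-approximation $B'\to M_0$ with kernel $K$, so that $\mu^+_LM=L\oplus K$. With $X=\Hom_R(M,K)$ we have an exact sequence
\begin{equation}\label{eq:res}
0\to X\to P_{B'}\to P_0\to\bL\to0.
\end{equation}

\begin{proposition}\label{prop:pure}
If $\bL$ is not artinian, then $\depth\bL\geq1$.
\end{proposition}

\begin{proof}
Put $U=H^0_\m(\bL)$. Since projective $\La$-modules have depth four, \eqref{eq:res} gives an isomorphism $U\cong H^2_\m(X)$ of $\La$-modules. Proposition~\ref{prop:van}(2) applied to $L\oplus K$ yields
\[
\Ext^3_\La(\bL,U)\cong\Ext^1_\La(X,U)=0.
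\]
By (F3) we get $\Ext^1_\La(U,\bL)=0$. Also $\Hom_\La(U,\bL/U)=0$, since $\bL/U$ has no non-zero submodule of finite length. Hence $\Ext^1_\La(U,U)=0$, and by (F3) again $\Ext^3_\La(U,U)=0$. Since $\La$ has global dimension four, all odd self-extensions of $U$ vanish, so
\[
\chi(U,U)\geq\ell(\End_\La(U)).
\]
The left hand side is zero by Corollary~\ref{cor:euler}(1). Therefore $U=0$.
\end{proof}

\begin{theorem}\label{thm:mut}
Assume $\bL$ is not artinian. Then it is a Cohen--Macaulay $R$-module of dimension one or two, and the following hold.
\begin{enumerate}
\item If $\dim\bL=2$, then $\mu^+_LM=\mu^-_LM=M$.
\item If $\dim\bL=1$, then $\mu^+_LM=\mu^-_LM\neq M$. Furthermore, there is an exact sequence $0\to M_0\to B\to K$, in which $M_0\to B$ is a left $(\add L)$-approximation, inducing a projective resolution
\begin{equation}\label{eq:per}
0\to P_0\to P_B\to P_{B'}\to P_0\to\bL\to0.
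\end{equation}
\item The ideal $[L]$ is a tilting complex, and left multiplication gives an isomorphism $\La\cong\End_\La([L])$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:pure} and \eqref{eq:res} we have $\depth X\geq3$. Hence $P_L\oplus X$ is a tilting module of projective dimension at most one by Corollary~\ref{cor:depth}. Take a minimal projective resolution
\[
0\to Q_1\to Q_0\to X\to0.
\]
Since $\Ext^1_\La(X,P_L)=0$, every morphism $Q_1\to P_L$ factors through the radical morphism $Q_1\to Q_0$. So $Q_1$ has no non-zero summand in $\add P_L$, and $Q_1\cong P_0^a$ for some $a\geq0$.

Assume first that $a=0$. Then $X$ is projective, so $\pd\bL\leq2$ and $\depth\bL\geq2$. Hence $\bL$ is Cohen--Macaulay of dimension two. The projective module $P_L\oplus X$ generates $D^b(\La)$, so its additive closure is $\add\La$. By (F1) this means that $\mu^+_LM=M$. Applying $\mu_L^-$ gives $M=\mu_L^-M$.

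Now assume $a>0$. Then $\Ext^1_\La(X,S)\neq0$. Since $\pd X\leq1$ and $\Ext^1_\La(X,X)=0$, the functor $\Ext^1_\La(X,-)$ vanishes on quotients of $X$. So $S$ is not a quotient of $X$, and $Q_0=P_B$ for some $B\in\add L$. We get a projective resolution
\[
0\to P_0^a\to P_B\to P_{B'}\to P_0\to\bL\to0.
\]
Since $\Hom_\La(P_B,\bL)=0$, it follows that $\Ext^2_\La(\bL,\bL)=0$. If the support of $\bL$ contained a prime $\p$ of height two, then $\bL_\p$ would have finite length, and $\Ext^2_\La(\bL,\bL)_\p$ would be dual to $\End(\bL_\p)\neq0$ by (F3). Hence $\dim\bL=1$, and $\bL$ is Cohen--Macaulay. By Corollary~\ref{cor:euler}(2) we have
\[
0=\chi(\bL,S)=(1-a)\,\ell(\Hom_\La(P_0,S)),
\]
so $a=1$.

By (F1) the resolution of $X$ is induced by a complex $M_0\to B\to K$. It is short exact at primes of height at most one, since $M$ is free there. The map from $M_0$ to the kernel of $B\to K$ is thus a map of reflexive modules which is an isomorphism in height one. Hence $0\to M_0\to B\to K$ is exact, and for the same reason so is $0\to K^*\to B^*\to M_0^*$. The vanishing of $\Ext^1_\La(X,P_L)$ says that $M_0\to B$ is a left $(\add L)$-approximation. Therefore $\mu^-_LM=L\oplus K=\mu^+_LM$. This differs from $M$ since $X$ is not projective. We have now proved (1) and (2).

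For (3), note that $\RHom_\La(P_L,\bL)=0$, so $\Ext^2_\La(\bL,P_L)=0$ by (F3). This says that the morphism $X\to P_{B'}$ in \eqref{eq:res} is a left $(\add P_L)$-approximation. As a right module, $[L]$ is the direct sum of $P_L$ and the cokernel of this morphism. Hence it is a silting mutation of $P_L\oplus X$. The claim follows from Lemma~\ref{lem:rec} applied to the inclusion $[L]\to\La$.
\end{proof}

\begin{remark}\label{rem:inverse}
The inverse of an elementary mutation is elementary. If the contraction algebra is artinian, then $M_\p\in\add L_\p$ for all $\p\neq\m$. The approximations defining $\mu_L^\pm M$ then split at these primes, so the new contraction algebra is artinian as well. In case (1) of Theorem~\ref{thm:mut} there is nothing to show. In case (2), the resolution $0\to P_0\to P_B\to X\to0$ shows that $K$ has exactly one indecomposable summand outside $\add L$.
\end{remark}

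In the following corollary we no longer assume that $R$ is local.

\begin{corollary}\label{cor:twist}
Let $M$ give an NCCR $\La$ of $R$, and let $0\neq L\in\add M$. Assume that at each maximal ideal in its support, the completion of $\La/[L]$ has a unique simple module and is not artinian. Then $\RHom_\La([L],-)$ is an autoequivalence of $D^b(\La)$.
\end{corollary}

\begin{proof}
The vanishing of $\Ext^{>0}_\La([L],[L])$ can be checked after completion. There it follows from Theorem~\ref{thm:mut}(3) and Morita equivalence. Now apply Lemma~\ref{lem:rec} to the inclusion $[L]\to\La$.
\end{proof}

\section{Lifts and their mutations}\label{s:lift}

\subsection{Lifts}
We single out the tilting complexes which can be glued.

\begin{definition}\label{def:lift}
Let $M$ and $N$ give NCCRs. A \emph{lift} of the pair $(M,N)$ is a complex $T\in D^b(\La_M)$ such that
\begin{enumerate}
\item $\Hom(T,T[i])=0$ for $i>0$,
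\item $H^i(T)$ has finite length for $i\neq0$, and
\item $H^0(T)\cong\Hom_R(M,N)$ in the quotient of the category of $\La_M$-modules by the Serre subcategory of modules of finite length.
\end{enumerate}
\end{definition}

Since $\Hom_R(M,N)$ has depth at least two at all maximal ideals, the isomorphism in (3) is induced by a morphism $\rho\colon H^0(T)\to\Hom_R(M,N)$. By Lemma~\ref{lem:rec}, a lift is therefore a tilting complex with endomorphism ring $\La_N$. It induces an equivalence
\[
\add N\to\add T,\qquad B\mapsto T_B,
\]
and morphisms $H^0(T_B)\to\Hom_R(M,B)$, natural in $B$, whose kernels and cokernels have finite length. Together with Morita equivalence, this shows that the existence of a lift depends only on $\add M$ and $\add N$.

\begin{remark}
An arbitrary sequence of silting mutations need not produce a lift. In case (2) of Theorem~\ref{thm:mut}, two mutations take $M$ back to itself, while two left mutations take $\La$ to $[L]$. The latter is not a lift of $(M,M)$, since it fails to be reflexive along a curve.
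\end{remark}

\begin{lemma}\label{lem:sym}
If $(M,N)$ has a lift, then so does $(N^*,M^*)$.
\end{lemma}

\begin{proof}
Let $T$ be a lift, and let $F\colon D^b(\La_N)\to D^b(\La_M)$ be the associated equivalence. Then $T'=\RHom_{\La_N}(F^{-1}\La_M,\La_N)$ is a tilting complex over $\La_N^{\mathrm{op}}\cong\La_{N^*}$. As left $\La_N$-modules we have
\[
H^i(T')\cong\Hom(\La_M,T[i])\cong H^i(T).
\]
Since $\rho$ is $\La_N$-linear and $\Hom_R(M,N)\cong\Hom_R(N^*,M^*)$, the complex $T'$ is a lift.
\end{proof}

\begin{lemma}\label{lem:step}
Assume $(M,N)$ has a lift, where $N=L\oplus N_0$ with $L\neq0$, and let $L\oplus K$ give an NCCR. Assume there is a complex of one of the forms
\begin{enumerate}
\item $0\to K\to B'\to N_0\to0$, where $B'\to N_0$ is a right $(\add L)$-approximation,
\item $0\to N_0\to B\to K\to0$, where $N_0\to B$ is a left $(\add L)$-approximation,
\end{enumerate}
whose image under $\Hom_R(M,-)$ has homology of finite length. Then $(M,L\oplus K)$ has a lift.
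\end{lemma}

\begin{proof}
Let $T$ be a lift of $(M,N)$. Let $Z$ be the cocone of $T_{B'}\to T_{N_0}$ in case (1), and the cone of $T_{N_0}\to T_B$ in case (2). Then $T_L\oplus Z$ is a silting mutation of $T$, so it satisfies Definition~\ref{def:lift}(1). Consider the long exact cohomology sequence modulo modules of finite length. By the hypothesis, it shows that $H^i(Z)$ vanishes for $i\neq0$ and that $H^0(Z)\cong\Hom_R(M,K)$. Hence $T_L\oplus Z$ is a lift.
\end{proof}

\subsection{Invariance under mutation}
Assume from now on in this section that $(R,\m)$ is complete local. The next result shows that one of the two cases of Lemma~\ref{lem:step} is always available. It is analogous to sign-coherence in cluster theory, except that the sign is constant across different primes.

\begin{proposition}\label{prop:sign}
Let $M$ and $N$ give NCCRs, where $N=L\oplus N_0$ is basic, $L\neq0$, and $N_0$ is indecomposable. Assume $\La_N/[L]$ has dimension one, and let
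\[
0\to K\to B'\to N_0\qquad\text{and}\qquad0\to N_0\to B\to K
\]
be the exact sequences given by Theorem~\ref{thm:mut}(2) applied to $N$. Then at least one of the modules
\begin{align*}
C_0&=\operatorname{Coker}\bigl(\Hom_R(M,B')\to\Hom_R(M,N_0)\bigr),\\
C_1&=\operatorname{Coker}\bigl(\Hom_R(M,B)\to\Hom_R(M,K)\bigr)
\end{align*}
has finite length.
\end{proposition}

\begin{proof}
Put $\Gamma=\La_N$ and $\bG=\Gamma/[L]$, and let $S$ be the simple $\bG$-module. Consider $Y=\Hom_R(M,N)$ as a left $\Gamma$-module. Tensoring the resolution \eqref{eq:per} of $\bG$ with $Y$ gives the complex
\[
\Hom_R(M,N_0)\to\Hom_R(M,B)\to\Hom_R(M,B')\to\Hom_R(M,N_0).
\]
The kernel of the last morphism is $\Hom_R(M,K)$. Hence
\[
C_0\cong\bG\otimes_\Gamma Y\qquad\text{and}\qquad C_1\cong\Tor_1^\Gamma(\bG,Y).
\]
Both modules are supported in the support of $\bG$, which consists of $\m$ and primes of height three.

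Let $\p$ be one of these height three primes, and let $V$ be a simple $\bG_\p$-module. We claim that
\begin{equation}\label{eq:one}
V\otimes_{\Gamma_\p}Y_\p\neq0\quad\Longrightarrow\quad\Tor_1^{\Gamma_\p}(V,Y_\p)=0.
\end{equation}
Let $V'$ be the Matlis dual of $V$ over $R_\p$, which is a simple left $\Gamma_\p$-module. The two groups in \eqref{eq:one} are dual to $\Hom(Y_\p,V')$ and $\Ext^1(Y_\p,V')$. Since $Y\cong\Hom_R(N^*,M^*)$, Proposition~\ref{prop:van}(1) shows that $\pd Y_\p\leq1$ and $\Ext^1(Y_\p,Y_\p)=0$. If the first group is non-zero, then $V'$ is a quotient of $Y_\p$, so the second group vanishes. This proves \eqref{eq:one}.

Now consider the integer
\[
\theta=\sum_i(-1)^i\,\ell\bigl(\Tor_i^\Gamma(S,Y)\bigr),
\]
which does not depend on $\p$ or $V$. Since $Y$ is perfect, the functor $-\otimes^{\mathbf L}_\Gamma Y$ is isomorphic to $\RHom_\Gamma(Y^\vee,-)$, where $Y^\vee=\RHom_{\Gamma^{\mathrm{op}}}(Y,\Gamma)$. By Lemma~\ref{lem:euler} applied to $Y^\vee$, the number $\theta$ is a positive multiple of
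\[
\ell(V\otimes_{\Gamma_\p}Y_\p)-\ell\bigl(\Tor_1^{\Gamma_\p}(V,Y_\p)\bigr).
\]

If $\theta\leq0$, then \eqref{eq:one} forces $V\otimes_{\Gamma_\p}Y_\p=0$ for all $\p$ and $V$. Since $\bG_\p$ has finite length, we get $(C_0)_\p=0$ for all $\p$, so $C_0$ has finite length. If $\theta>0$, then $V\otimes_{\Gamma_\p}Y_\p\neq0$, and hence $\Tor_1^{\Gamma_\p}(V,Y_\p)=0$, for all $\p$ and $V$. In this case $C_1$ has finite length.
\end{proof}

\begin{theorem}\label{thm:inv}
Let $M$ and $N$ give NCCRs of the complete local ring $R$. Whether $(M,N)$ has a lift depends only on the mutation equivalence classes of $M$ and $N$.
\end{theorem}

\begin{proof}
Assume $(M,N)$ has a lift. By Remark~\ref{rem:inverse}, it suffices to show that a lift still exists after one elementary mutation of $M$ or $N$. The duality $(-)^*$ takes elementary mutations to elementary mutations. So by Lemma~\ref{lem:sym} we only need to treat a mutation $\mu^\pm_LN$, where we may assume that $N=L\oplus N_0$ is basic.

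If $\La_N/[L]$ is artinian, then the approximation sequences defining $\mu_L^+N$ and $\mu_L^-N$ are split short exact at every prime $\p\neq\m$. Hence Lemma~\ref{lem:step}(1) applies to $\mu_L^+N$, and Lemma~\ref{lem:step}(2) applies to $\mu_L^-N$.

Otherwise $N_0$ is indecomposable, and we can use Theorem~\ref{thm:mut}. If $\La_N/[L]$ has dimension two, then $\mu^\pm_LN=N$. If it has dimension one, then $\mu^+_LN=\mu^-_LN=L\oplus K$, and by Proposition~\ref{prop:sign} one of $C_0$ and $C_1$ has finite length. Since $\Hom_R(M,-)$ is left exact, Lemma~\ref{lem:step}(1) applies in the first case and Lemma~\ref{lem:step}(2) in the second.
\end{proof}

\section{The gluing theorem}\label{s:glue}

We return to a ring $R$ which is not necessarily local. The following is a simple instance of formal gluing.

\begin{proposition}\label{prop:glue}
Let $M$ and $N$ give NCCRs of $R$. Then $(M,N)$ has a lift if and only if $(\widehat M_\m,\widehat N_\m)$ has a lift for every maximal ideal $\m$.
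\end{proposition}

\begin{proof}
The completion of a lift is a lift. For the converse, put $\La=\La_M$ and $X=\Hom_R(M,N)$.

We first describe how to modify a complex at a single maximal ideal $\m$. Let $Z\in D^b(\La)$, and suppose we are given a morphism $Z'\to\widehat Z_\m$ or $\widehat Z_\m\to Z'$ in $D^b(\widehat\La_\m)$ whose cone $C$ has cohomology of finite length. By restriction of scalars, $C$ is an object of $D^b(\La)$ supported at $\m$, and its completion is $C$ itself. The groups $\Hom(Z,C[j])$ and $\Hom(C[j],Z)$ are finitely generated $R$-modules supported at $\m$. By flat base change they are therefore unchanged when we pass to $\widehat\La_\m$.

It follows that the morphism $\widehat Z_\m\to C$, respectively $C[-1]\to\widehat Z_\m$, comes from a morphism in $D^b(\La)$. Let $Z''$ be its cocone, respectively its cone. Then $\widehat{Z''}_\m\cong Z'$, and $Z''$ is related to $Z$ by a morphism whose cone has finite length cohomology supported at $\m$.

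By Proposition~\ref{prop:van}(1) we have $\pd X\leq2$, and the support of $\Ext^2_\La(X,\La)$ is a finite set $\Sigma$ of maximal ideals. For $\m\notin\Sigma$ we have $\pd X_\m\leq1$, and hence $\Ext^{>0}_\La(X,X)_\m=0$. For $\m\in\Sigma$, choose a lift $T^{(\m)}$ of $(\widehat M_\m,\widehat N_\m)$. Truncation and the morphism $\rho$ give a diagram
\[
\widehat X_\m\longleftarrow\tau^{\leq0}T^{(\m)}\longrightarrow T^{(\m)}
\]
in which both cones have cohomology of finite length.

Starting from $X$, we perform the modification above twice for each $\m\in\Sigma$. The result is a complex $T\in D^b(\La)$ with $\widehat T_\m\cong T^{(\m)}$ for $\m\in\Sigma$ and $T_\m\cong X_\m$ for $\m\notin\Sigma$. Hence $\Hom(T,T[i])=0$ for $i>0$. Since each modification changes the cohomology only by modules of finite length, conditions (2) and (3) of Definition~\ref{def:lift} hold as well.
\end{proof}

\begin{theorem}\label{thm:global}
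Let $M$ and $N$ give NCCRs of $R$. Assume that for every maximal ideal $\m$, the modules $\widehat M_\m$ and $\widehat N_\m$ are mutation equivalent to modules $M'$ and $N'$, respectively, with $\depth\Hom_{\widehat R_\m}(M',N')\geq3$. This holds in particular if $\widehat M_\m$ and $\widehat N_\m$ are mutation equivalent to each other.

Then there is a tilting complex over $\End_R(M)$ with endomorphism ring $\End_R(N)$, which agrees with $\Hom_R(M,N)$ away from finitely many closed points. In particular,
\[
D^b(\End_R(M))\simeq D^b(\End_R(N)).
\]
\end{theorem}

\begin{proof}
If $\widehat M_\m$ and $\widehat N_\m$ are mutation equivalent, we can take $M'=N'=\widehat M_\m$, whose endomorphism ring has depth four.

In general, $\Hom_{\widehat R_\m}(M',N')$ is a lift of $(M',N')$ by Corollary~\ref{cor:depth}. By Theorem~\ref{thm:inv}, the pair $(\widehat M_\m,\widehat N_\m)$ has a lift for every $\m$. By Proposition~\ref{prop:glue}, the pair $(M,N)$ has a lift $T$. Finally, Lemma~\ref{lem:rec} shows that $T$ is a tilting complex with endomorphism ring $\End_R(N)$.
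\end{proof}

\end{document}
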